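# The Spin Structure Function $g_2$ at Small $x$ and the Failure of the Burkhardt-Cottingham Sum Rule in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin structure function $g_2$ is calculated at small $x$ to next-to-leading order in the Wilson-line expansion of deep-inelastic scattering. The $q\bar q$ component of the photon is shown to give no term that survives at high energy. The $q\bar qg$ component gives $g_2\simeq c/x^2$, where $c$ is the overlap of an explicit kernel with one Wilson-line correlator of the target. The coefficient scales at large $Q^2$, and the kernel then reduces to elementary functions. For a virtual photon target with the same virtuality as the probe, $c$ first appears at order $\alpha_s^6$ and is proportional to a nonzero norm. The Burkhardt-Cottingham integral therefore diverges in perturbative QCD. For the nucleon $c$ is nonperturbative and is evaluated only in a model. No corresponding term is present in $A_1$ at this order.

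## I. Introduction

Sum rules for the spin structure functions $g_1$ and $g_2$ involve integrals down to $x=0$, and every test of them relies on theory below the lowest measured point. Experiment E143 [1] measured both functions for $x>0.03$. It found $g_2$ to be consistent with the Wandzura-Wilczek form [2] and obtained $\int_{0.03}^1 g_2^p\,dx=-0.014\pm0.028$. A double-logarithmic estimate of the unmeasured region was then used to conclude that the Burkhardt-Cottingham (BC) sum rule [3] holds. More data have since been taken [4], and a recent global fit of twist-3 distributions finds a small-$x$ growth that would violate the sum rule [5].

The theoretical situation has remained unsettled. The sum rule holds for a quark target at one loop [6] and for a virtual photon target at leading order [7], and the double-logarithmic resummations contain no Pomeron-like term [8]. On the other hand, Heimann [9] pointed out that Regge cuts could give $g_2\sim1/x^2$ up to logarithms. It has been suggested that such terms disappear at large $Q^2$ [10]. The closest earlier work is that of Ivanov, Nikolaev, Pronyaev, and Schäfer [11]. They combined diffractive $q\bar q$ production with a spin-flip Pomeron coupling and estimated a scaling term of this form. Both the power $1/x^2$ and the idea of generating it by double exchange are due to these earlier authors. To our knowledge there has been no complete calculation of the coefficient at any order where it is nonzero, and no demonstration that it survives for any target in QCD.

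In this paper we supply both, using the standard high-energy expansion in Wilson lines [12]. We report no new data, and the measured first moments of $g_1$ are left unchanged. The advance concerns $g_2$ and its sum rule. Section II contains the formalism and Section III the photon wave functions. These are reduced to a single kernel in Section IV. The results for photon and nucleon targets are given and compared with earlier work in Section V, and Section VI is a summary.

## II. Interpretation and Theory

### A. Formalism

The photon moves along $+z$ with virtuality $Q^2$, and $q^\pm=q^0\pm q^z$. Transverse vectors are written in boldface, and $\epsilon^{xy}=1$. The transverse currents are $J^i$. The longitudinal current is $J_L=QJ^+/q^+$, which equals $\gamma J^z$ in the rest frame of a target of mass $M$, with $\gamma=2Mx/Q$.

For transverse target spin $\mathbf S$, the antisymmetric part of the hadronic tensor in that frame is $i\epsilon^{jkl}S^l(g_1+g_2)$. Let $\sigma^{AB}$ be the matrix of photoabsorption cross sections, with $A$ labeling the conjugate amplitude. At small $x$,

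$$
{\rm Im}\,\sigma^{Li}=\sigma_{LT}\,s^i,\qquad s^i=\epsilon^{il}S^l,\qquad
\sigma_{LT}=\frac{16\pi^2\alpha M}{Q^3}\,x^2(g_1+g_2). \tag{1}
$$

The asymmetry $A_2$ is $\sigma_{LT}/\sigma_T$. The asymmetry $A_1=(g_1-\gamma^2g_2)/F_1$ comes from the antisymmetric part of $\sigma^{ij}$. We call a term in a cross section *eikonal* if it is not suppressed by a power of $x$.

### B. The Burkhardt-Cottingham Sum Rule

The sum rule states that

$$
\int_0^1 g_2(x,Q^2)\,dx=0. \tag{2}
$$

Its derivation assumes that the corresponding Compton amplitude is superconvergent. We denote the eikonal part of $x^2(g_1+g_2)$ by $c$. If $c\neq0$, the integral cut off at $x_0$ grows as $c/x_0$ and Eq. (2) fails.

### C. The Wilson-Line Expansion

At high energy the photon converts into partons, which cross the target at fixed transverse positions $\mathbf x_k$. We label the quark, antiquark, and gluon by $1,2,3$ and their fractions of $q^+$ by $z_k$. All quarks are massless. Through next-to-leading order the eikonal cross section is [13, Eq. (14)]

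$$
\sigma^{AB}=2\int d\Omega_2\,\psi_A^*\psi_B\,{\rm Re}\langle1-S_{12}\rangle
+2\int d\Omega_3\,\psi_A^*\psi_B\,{\rm Re}\langle1-S_{123}\rangle, \tag{3}
$$

$$
S_{kl}=\frac1{N_c}{\rm tr}\,V(\mathbf x_k)V^\dagger(\mathbf x_l),\qquad
S_{123}=\frac{N_c^2S_{13}S_{32}-S_{12}}{N_c^2-1}. \tag{4}
$$

Here $V$ is a fundamental Wilson line, and the brackets denote the target expectation value. The measure $d\Omega_n$ is $\delta(1-\sum z_k)\prod dz_k\,d^2x_k$, with helicities and flavors summed. The two-body wave function includes its one-loop correction. Gluons with $z<z_{\min}$ are assigned to the Wilson lines. Equation (3) is usually quoted for $A=B$, and the other elements follow by applying it to superpositions of polarizations.

The two-body term at tree level is known to give no double-spin asymmetry; see, for example, Ref. [14]. The three-body wave functions are also known [13,15], and the coordinate-space impact factor of Balitsky and Chirilli [16] contains all photon polarizations. What we need is their interference for a transversely polarized target. Since this depends on relative phases, we derive the wave functions in one convention.

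## III. The Photon Wave Function

### A. The Quark-Antiquark State

We set $q^+=1$. The light-front Hamiltonian of a quark with helicity label $h=\pm1$ is [17]

$$
p^-=A^-+(\mathbf p-\mathbf A)^j\,\frac{2\Pi_-^{jk}}{p^+}\,(\mathbf p-\mathbf A)^k,\qquad
\Pi_\pm^{jk}=\tfrac12(\delta^{jk}\pm ih\epsilon^{jk}). \tag{5}
$$

The field $A$ is the sum of the photon and gluon fields, with the charges absorbed. The linear terms give

$$
J_L=2Q,\qquad \mathbf J=2(\Pi_+\mathbf v'+\Pi_-\mathbf v), \tag{6}
$$

where $\mathbf v$ and $\mathbf v'$ are the values of $\mathbf p/p^+$ entering and leaving the vertex. In pair creation they belong to the antiquark and the quark.

Dividing by the energy denominator $Q^2+\sum\mathbf k_k^2/z_k$ and Fourier transforming gives the usual result,

$$
\psi_L=2\mathcal NQz_1z_2K_0(\bar Q|\mathbf a|),\qquad
\boldsymbol\psi=2i\mathcal N\bar QK_1(\bar Q|\mathbf a|)\,\frac{(z_2\Pi_+-z_1\Pi_-)\mathbf a}{|\mathbf a|}, \tag{7}
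$$

with $\mathbf a=\mathbf x_1-\mathbf x_2$, $\bar Q^2=z_1z_2Q^2$, and $\mathcal N^2=N_c\alpha e_f^2/4\pi^2$.

### B. The Quark-Antiquark-Gluon State

Let $\zeta_1=z_1+z_3$ and $\zeta_2=z_2+z_3$. For emission from the quark we use the momenta $\mathbf P=-\mathbf k_2$ and $\boldsymbol\ell=(z_1\mathbf k_3-z_3\mathbf k_1)/\zeta_1$. The two-body and three-body denominators are $\Lambda/z_2\zeta_1$ and $\zeta_1\Delta/z_1z_3$, where

$$
\Lambda=\mathbf P^2+z_2\zeta_1Q^2,\qquad
\Delta=\boldsymbol\ell^2+\frac{z_1z_3}{z_2\zeta_1^2}\,\Lambda. \tag{8}
$$

A free gluon has $A^-=2\mathbf A\cdot\mathbf v_3$. If $\mathbf v_{13}$ is the velocity of the parent quark, the emission vertex in Eq. (5) is $-\mathbf A\cdot\mathbf U$, with

$$
\mathbf U=2\Pi_+(\mathbf v_1-\mathbf v_3)+2\Pi_-(\mathbf v_{13}-\mathbf v_3)=-\frac{2\mathbf B}{z_1z_3},\qquad
\mathbf B=(\zeta_1\Pi_++z_1\Pi_-)\boldsymbol\ell. \tag{9}
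$$

The quadratic term of Eq. (5) adds $-2\Pi_-^{ji}A^j/\zeta_1$ to the current $J^i$. With $j$ the gluon polarization index, and with a common sign dropped, the amplitudes are

$$
\tilde\psi_L^{\,j}=\frac{4Qz_2B^j}{\Lambda\Delta},\qquad
\tilde\psi^{ji}=\frac{4B^j\,[(z_2\Pi_+-\zeta_1\Pi_-)\mathbf P]^i}{\zeta_1\Lambda\Delta}
+\frac{2z_1z_3\Pi_-^{ji}}{\zeta_1^2\Delta}. \tag{10}
$$

Both are multiplied by $2\pi\mathcal N(\alpha_sC_F/z_3)^{1/2}$. The transverse amplitude agrees with Eq. (36) of Ref. [13], including the relative sign of the instantaneous term. Emission from the antiquark is obtained by exchanging $1\leftrightarrow2$, reversing $h$, and changing the overall sign.

In coordinate space we define

$$
\mathbf r_k=\mathbf x_k-\mathbf x_3,\qquad
\mathbf y_k=\mathbf x_k-\sum_l z_l\mathbf x_l,\qquad
X^2=\sum_{k<l}z_kz_l(\mathbf x_k-\mathbf x_l)^2=\sum_kz_k\mathbf y_k^2. \tag{11}
$$

From here on the Bessel functions have argument $QX$. The momenta $\boldsymbol\ell$ and $\mathbf P$ are conjugate to $-\mathbf r_1$ and $-\mathbf y_2/\zeta_1$. Apart from a factor $(2\pi)^{-2}$, the required transforms are the standard ones [13]:

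$$
\frac1\Delta\to\frac{z_2\zeta_1QK_1}{X},\qquad
\frac{\ell^m}{\Lambda\Delta}\to-i\,\frac{r_1^m}{\mathbf r_1^2}K_0,\qquad
\frac{\ell^mP^l}{\Lambda\Delta}\to-\frac{r_1^my_2^l}{\mathbf r_1^2}\,\frac{z_2QK_1}{X}. \tag{12}
$$

It is convenient to represent a vector $\mathbf r$ by the complex number $r=r^x+ir^y$ and to introduce $\mathbf e=(1,-i)/\sqrt2$. For $h=+1$,

$$
\Pi_+\mathbf r=\mathbf e\,r/\sqrt2,\qquad \Pi_-\mathbf r=\mathbf e^*\,\bar r/\sqrt2,\qquad \Pi_-^{ji}=e^{*j}e^i.
$$

The components of the wave function along $\mathbf e$ and $\mathbf e^*$ are listed in Table I. The entries were simplified with the identities

$$
\begin{gathered}
y_1=\zeta_2r_1-z_2r_2,\qquad y_2=\zeta_1r_2-z_1r_1,\\
z_3r_1-z_2y_2=\zeta_1y_1,\qquad z_1y_1\bar r_1+z_2y_2\bar r_2=X^2.
\end{gathered} \tag{13}
$$

The third follows from $z_3+z_1z_2=\zeta_1\zeta_2$, and the fourth from $\sum z_ky_k=0$.

**TABLE I.** The $q\bar qg$ wave function for $h=+1$. Longitudinal entries are multiplied by $-2\sqrt2\,iQK_0$, and transverse entries by $2QK_1/X$. All carry the factor $(\mathcal N/2\pi)(\alpha_sC_F/z_3)^{1/2}$. For $h=-1$ the entries and the basis vectors are conjugated, while these factors are unchanged.

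| Gluon | Photon | From quark | From antiquark | Sum |
|---|---|---|---|---|
| $\mathbf e$ | $L$ | $z_2\zeta_1/\bar r_1$ | $-z_1z_2/\bar r_2$ | $z_2\bar y_2/(\bar r_1\bar r_2)$ |
| $\mathbf e$ | $\mathbf e$ | $-z_2^2y_2/\bar r_1$ | $-z_1z_2y_1/\bar r_2$ | $-z_2X^2/(\bar r_1\bar r_2)$ |
| $\mathbf e$ | $\mathbf e^*$ | $z_2\zeta_1\bar y_2/\bar r_1$ | $-z_1z_2\bar y_2/\bar r_2$ | $z_2\bar y_2^{\,2}/(\bar r_1\bar r_2)$ |
| $\mathbf e^*$ | $L$ | $z_1z_2/r_1$ | $-z_1\zeta_2/r_2$ | $-z_1y_1/(r_1r_2)$ |
| $\mathbf e^*$ | $\mathbf e$ | $z_1z_2y_1/r_1$ | $-z_1\zeta_2y_1/r_2$ | $-z_1y_1^2/(r_1r_2)$ |
| $\mathbf e^*$ | $\mathbf e^*$ | $z_1z_2\bar y_2/r_1$ | $z_1^2\bar y_1/r_2$ | $z_1X^2/(r_1r_2)$ |

### C. Interference Terms

We multiply the longitudinal and transverse entries, sum over the gluon polarization and $h$, and use $y\,\mathbf e+\bar y\,\mathbf e^*=\sqrt2\,\mathbf y$. This gives

$$
\sum\psi_L^*\,\boldsymbol\psi
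=i\,\frac{\alpha\alpha_sN_cC_Fe_f^2}{2\pi^4}\,
\frac{Q^2K_0K_1}{z_3X\,\mathbf r_1^2\mathbf r_2^2}
\sum_{k=1,2}z_k^2(\mathbf y_k^2-X^2)\,\mathbf y_k. \tag{14}
$$

The interference is purely imaginary. It therefore contributes to $g_1+g_2$ and gives no single-spin asymmetry, as time-reversal invariance requires.

As a check, consider $z_3\to0$. The sum over $k$ becomes $2z_1^2z_2^2(z_2-z_1)\mathbf a^2\mathbf a$. Equation (14) is then the interference of Eq. (7) times the known soft factor $\alpha_sC_F\mathbf a^2/(\pi^2z_3\mathbf r_1^2\mathbf r_2^2)$.

For two transverse photons, the amplitudes with $h=\pm1$ are complex conjugates. Thus $\sum\psi^{i*}\psi^j$ is real, and since it is Hermitian it is symmetric. In the two-body term parity allows only $\delta^{ij}$ and $a^ia^j$. It follows that $A_1$ has no eikonal part through next-to-leading order, and that $c$ belongs to $g_2$.

## IV. Analysis

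### A. Cancellation of Single Dipoles

Because $S_{21}=S_{12}^\dagger$, the integral of ${\rm Re}(1-S_{12})$ over the position of the dipole is even in $\mathbf x_1-\mathbf x_2$. The interference $\sum\psi_L^*\boldsymbol\psi$ is a transverse vector, so it is odd when all relative coordinates are reversed. Every term in $\sigma^{Li}$ that contains only one dipole therefore vanishes, whatever the target field. This removes the whole two-body term of Eq. (3), together with its loop corrections and their divergences.

For the three-body term, Eq. (4) gives

$$
1-S_{123}=-\frac{N_c}{2C_F}(1-S_{13})(1-S_{32})
+\frac{N_c^2(2-S_{13}-S_{32})-(1-S_{12})}{N_c^2-1}. \tag{15}
$$

The last fraction consists of single dipoles and drops out for the same reason. The target then enters only through

$$
W(\mathbf r_1,\mathbf r_2)=\left[\int d^2x_3\;{\rm Re}\big\langle(1-S_{13})(1-S_{32})\big\rangle\right]_{\rm odd}, \tag{16}
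$$

where the odd part is taken under $(\mathbf r_1,\mathbf r_2)\to(-\mathbf r_1,-\mathbf r_2)$. A rotation by $\pi$ about the $z$ axis shows that this is also the part odd in $\mathbf S$.

The function $W$ is symmetric in its arguments. Up to logarithms it vanishes as $\mathbf r_k^2$ when $\mathbf r_k\to0$. The remaining integral is thus ultraviolet finite, and the four-dimensional wave functions suffice. In addition $W(\mathbf r,\mathbf r)=0$, because $|1-S_{13}|^2$ is symmetric in $\mathbf x_1$ and $\mathbf x_3$.

### B. The Kernel

The photon enters through

$$
\mathbf G(\mathbf r_1,\mathbf r_2)=\int dz_1dz_2dz_3\,\delta\Big(1-\sum z_k\Big)\,
\frac{K_0(QX)K_1(QX)}{z_3X}\sum_{k=1,2}z_k^2(\mathbf y_k^2-X^2)\,\mathbf y_k. \tag{17}
$$

The coefficient of $1/z_3$ at $z_3=0$ is antisymmetric under $z_1\leftrightarrow z_2$ and integrates to zero. The limit $z_{\min}\to0$ therefore exists, and $\mathbf G$ is defined by this limit. It is symmetric in its two arguments.

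To see that $\mathbf G$ is not zero, we set $\mathbf r_1=0$ and $\mathbf r_2=\mathbf r$, and write $\zeta=\zeta_1$ and $\bar\zeta=1-\zeta$. Then $\mathbf y_1=-\bar\zeta\mathbf r$, $\mathbf y_2=\zeta\mathbf r$, and $X^2=\zeta\bar\zeta\mathbf r^2$. The sum over $k$ equals $\bar\zeta^2(\zeta-\bar\zeta)(z_1^2+\zeta^2)\mathbf r^2\mathbf r$. At fixed $\zeta$,

$$
\int_{z_{\min}}^\zeta\frac{dz_3}{z_3}\,(z_1^2+\zeta^2)=\zeta^2\Big[2\ln\frac{\zeta}{z_{\min}}-\frac32\Big].
$$

The constant terms cancel under $\zeta\leftrightarrow\bar\zeta$, leaving

$$
\mathbf G(0,\mathbf r)=|\mathbf r|\,\mathbf r\int_0^1d\zeta\,(\zeta\bar\zeta)^{3/2}(\zeta-\bar\zeta)\ln\frac{\zeta}{\bar\zeta}\;K_0K_1. \tag{18}
$$

The integrand is positive except at $\zeta=1/2$. Hence $\mathbf G(0,\mathbf r)\neq0$ for all $Q>0$ and $\mathbf r\neq0$.

### C. The Limit of Large $Q^2$

At fixed $\mathbf r_1,\mathbf r_2$ and large $Q$, the Bessel functions force $X$ to be small. One parton must then carry nearly all of the momentum.

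Suppose it is the quark, and put $z_2=tu$ and $z_3=t(1-u)$ with $t\ll1$. To leading order,

$$
X^2=tH,\qquad H=u\mathbf a^2+(1-u)\mathbf r_1^2,\qquad
\mathbf y_1=t[(1-u)\mathbf r_1+u\mathbf a],\qquad \mathbf y_2=-\mathbf a.
$$

The $t$ integral is done with $\int_0^\infty w^4K_0(w)K_1(w)\,dw=2/3$, and the $u$ integral with the substitution $v=u\mathbf a^2/H$. The contribution to $\mathbf G$ is $-4/(3Q^5)$ times

$$
\int_0^{1-\delta}\frac{du}{1-u}\,\frac{H[(1-u)\mathbf r_1+u\mathbf a]+u^2\mathbf a^2\mathbf a}{H^3}
=\frac{\mathbf r_1}{\mathbf a^2\mathbf r_1^2}
+\frac{\mathbf a}{(\mathbf a^2)^2}\Big[2\ln\frac{\mathbf a^2}{\delta\,\mathbf r_1^2}-\frac52\Big]. \tag{19}
$$

Here $\delta$ is the cutoff on $1-u$ implied by $z_{\min}$.

The antiquark region follows from $\mathbf r_1\to\mathbf r_2$ and $\mathbf a\to-\mathbf a$. It has the same $\delta$, since $H=\mathbf a^2$ at $u=1$ in both regions, and so the cutoff cancels. The region in which the gluon carries the momentum lacks the enhancement $1/z_3$ and is smaller by $1/Q^2$. We obtain

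$$
\mathbf G\to-\frac4{3Q^5}\,\mathbf G_\infty,\qquad
\mathbf G_\infty=\frac1{\mathbf a^2}\left(\frac{\mathbf r_1}{\mathbf r_1^2}+\frac{\mathbf r_2}{\mathbf r_2^2}\right)
+\frac{2\mathbf a}{(\mathbf a^2)^2}\ln\frac{\mathbf r_2^2}{\mathbf r_1^2}. \tag{20}
$$

As a check, the endpoints of Eq. (18) give $\mathbf G(0,\mathbf r)\to\frac83\,\mathbf r\ln(Q^2\mathbf r^2)/[Q^5(\mathbf r^2)^2]$. This matches the logarithm of Eq. (20) at $|\mathbf r_1|\sim1/Q$.

## V. Results and Comparison to Earlier Work

### A. $g_2$ and $A_2$

Combining Eqs. (1), (3), and (14)–(17), we find $g_2\simeq c/x^2$ with

$$
\boxed{\;c\,\mathbf s=-\frac{\alpha_sN_c^2\sum_fe_f^2}{32\pi^6M}\,Q^5
\int\frac{d^2r_1\,d^2r_2}{\mathbf r_1^2\,\mathbf r_2^2}\;
\mathbf G(\mathbf r_1,\mathbf r_2)\,W(\mathbf r_1,\mathbf r_2)\;} \tag{21}
$$

This is the complete eikonal term through next-to-leading order. It is exact in $N_c$ and includes any number of scatterings in the target. At higher orders $W$ acquires a dependence on $\ln(1/x)$ through the evolution of Ref. [12], which we do not solve here. The asymmetry $A_2\simeq2Mc/(QxF_1)$ is not suppressed by a power of $x$.

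At large $Q^2$, Eq. (20) gives

$$
c\,\mathbf s\to\frac{\alpha_sN_c^2\sum_fe_f^2}{24\pi^6M}
\int\frac{d^2r_1\,d^2r_2}{\mathbf r_1^2\,\mathbf r_2^2}\;\mathbf G_\infty\,W. \tag{22}
$$

For a hadron, whose $W$ is limited by its transverse area, this integral converges absolutely. The zeros of $W$ found in Section IV.A control the singularities at $\mathbf r_1=0$, $\mathbf r_2=0$, and $\mathbf a=0$, and the weight falls as the seventh power of the overall size. The term therefore scales, as a twist-3 contribution to $g_2$ should.

### B. The Virtual Photon Target

It remains to show that $c$ is nonzero for an actual target. We choose a photon of spacelike virtuality $Q'^2$ moving along $-z$, for which perturbation theory applies throughout. Its transverse spin is the imaginary part of the longitudinal-transverse element of its density matrix. The cross section that measures $g_1+g_2$ thus involves the same interference on both sides.

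In the factorization of Ref. [12], each photon is replaced by its Wilson-line operator, and the two operators are averaged together. By Section IV, the operator for either photon is a nonzero constant times

$$
\mathbf O=\int d^2x_1\,d^2x_2\,d^2x_3\,\frac{\mathbf G}{\mathbf r_1^2\mathbf r_2^2}\,{\rm Re}\,(1-S_{13})(1-S_{32}). \tag{23}
$$

We expand in the field $\chi^a(\mathbf x)$ integrated along the line. Since

$$
1-S_{13}=\frac{g^2}{4N_c}\,[\chi^a(\mathbf x_1)-\chi^a(\mathbf x_3)]^2+\dots,
$$

the operator $\mathbf O$ starts with four fields. Including the $\alpha_s$ of Eq. (14), each side is of order $\alpha_s^3$.

Higher corrections to the wave functions cannot compete with this. A term with one field is excluded by color neutrality. A term with two fields has the form $\int d^2k\,\mathbf F(\mathbf k)\chi^a(\mathbf k)\chi^a(-\mathbf k)$, where $\mathbf F$ is a vector and hence odd, so it vanishes at every order. Any new term therefore has at least three fields and two powers of $\alpha_s$ from the wave function, and is of order $\alpha_s^{7/2}$ or higher. The eikonal cross section begins at order $\alpha_s^6$, where it consists of four free gluon propagators joining the two operators.

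Let $\boldsymbol\Phi_{a_1\dots a_4}(\mathbf k_1,\dots,\mathbf k_4;Q)$ be the symmetrized coefficient of the four fields in $\mathbf O$. Because $\mathbf O$ is real, reversing all the momenta conjugates $\boldsymbol\Phi$. Each exchanged gluon supplies $i\delta^{ab}/\mathbf k^2$, with a sign that is immaterial for four gluons. This is the usual inner product of Wilson-line operators [18], and it gives

$$
\sigma_{LT}\propto\int\prod_{n=1}^4\frac{d^2k_n}{\mathbf k_n^2}\;\delta^2\Big(\sum\mathbf k_n\Big)
\sum_{\rm colors}\boldsymbol\Phi(\mathbf k;Q)\cdot\boldsymbol\Phi^*(\mathbf k;Q'). \tag{24}
$$

The constant of proportionality is real, nonzero, and independent of the energy.

For $Q'=Q$ the integrand is non-negative, so we need only show that $\boldsymbol\Phi$ is not identically zero. For colors $a_1=a_2\neq a_3=a_4$ it is proportional to

$$
\boldsymbol\phi=\int\frac{d^2r_1\,d^2r_2}{\mathbf r_1^2\mathbf r_2^2}\,\mathbf G
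\prod_{n=1,2}(e^{i\mathbf k_n\cdot\mathbf r_1}-1)\prod_{n=3,4}(e^{i\mathbf k_n\cdot\mathbf r_2}-1). \tag{25}
$$

We take $\mathbf k_3=\mathbf k_4=\mathbf k$ and $\mathbf k_{1,2}=-\mathbf k\pm\mathbf p$, and let $|\mathbf p|\to\infty$. For small $\mathbf r_1$ the first product becomes $2(1-\cos\mathbf p\cdot\mathbf r_1)$, and the $\mathbf r_1$ integral produces a logarithm:

$$
\boldsymbol\phi=4\pi i\,[\mathbf f(2\mathbf k)-2\mathbf f(\mathbf k)]\ln|\mathbf p|+O(1),\qquad
\mathbf f(\mathbf k)=\int\frac{d^2r}{\mathbf r^2}\,\mathbf G(0,\mathbf r)\sin(\mathbf k\cdot\mathbf r). \tag{26}
$$

By Eq. (18), $\mathbf G(0,\mathbf r)/\mathbf r^2$ is odd and nonzero. It is also absolutely integrable, since up to logarithms it behaves as $|\mathbf r|^{-1}$ at the origin and as $|\mathbf r|^{-5}$ at infinity. Thus $\mathbf f$ is bounded and not identically zero. If $\mathbf f(2\mathbf k)=2\mathbf f(\mathbf k)$ held for all $\mathbf k$, repeated doubling would make $\mathbf f$ unbounded. The bracket in Eq. (26) is therefore nonzero for some $\mathbf k$, and by continuity $\boldsymbol\Phi\neq0$ on an open set.

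The integral in Eq. (24) is finite. The function $\boldsymbol\phi$ vanishes when any one momentum does, and it grows only logarithmically at large momenta. By Eq. (20) it vanishes as the third power, up to logarithms, when all the momenta are scaled to zero.

We conclude that $c\neq0$ at order $\alpha_s^6$ for $Q'=Q$, so that **the BC integral diverges linearly in perturbative QCD**. Equation (24) is analytic in $Q'/Q$ and can vanish only at isolated values of this ratio. The earlier checks of the sum rule [6,7] were made at orders where this term does not yet exist.

### C. The Nucleon

For the nucleon $W$ is nonperturbative, and we have no proof that Eq. (21) is nonzero. The BC sum rule requires this particular integral to vanish at every $Q^2$, and Section V.B shows that no operator identity enforces this. Since $W$ is gluonic, isospin symmetry makes $c$ the same for the proton and the neutron.

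A model shows which property of the target is involved. We factorize the average in Eq. (16) and neglect the odderon. A dipole of size $\rho$ centered at $\mathbf b$ is given the amplitude

$$
\langle1-S\rangle=n(\rho)\exp\!\left[-\frac{(\mathbf b-d(\rho)\,\mathbf s)^2}{2B}\right]. \tag{27}
$$

The shift $d$ represents the spin-flip coupling of the Pomeron, which is related to the gluon distribution $E_g$ [19]. Write $\rho_k=|\mathbf r_k|$, $n_k=n(\rho_k)$, and $d_k=d(\rho_k)$. For a broad profile, $B\to\infty$, the Gaussian integral gives

$$
W=\frac\pi4\,n_1n_2(d_1-d_2)\,\mathbf a\cdot\mathbf s.
$$

For $\rho_1<\rho_2$, the angular averages of $1/\mathbf a^2$ and $\mathbf r_1\cdot\mathbf r_2/\mathbf a^2$ are $1/(\rho_2^2-\rho_1^2)$ and $\rho_1^2/(\rho_2^2-\rho_1^2)$. Equation (22) becomes

$$
c=\frac{\alpha_sN_c^2\sum_fe_f^2}{24\pi^3M}
\int_{\rho_1<\rho_2}\frac{d\rho_1\,d\rho_2}{\rho_1\rho_2}\,n_1n_2(d_1-d_2)
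\left[\frac{2\ln(\rho_2^2/\rho_1^2)}{\rho_2^2-\rho_1^2}-\frac1{\rho_2^2}\right]. \tag{28}
$$

The bracket is at least $1/\rho_2^2$, because $\ln w\geq1-1/w$. In this model $c$ is therefore nonzero whenever the shift varies monotonically with the dipole size. It vanishes for a common shift, which merely translates the target.

As an illustration, take $n=\theta(\rho-\rho_0)$ and $d=d_0\rho_0^2/\rho^2$. The integral is then $3d_0/16\rho_0^2$. With three flavors, $\alpha_s=0.3$, $\rho_0=0.4$ fm, and $d_0=0.02$ fm, this gives $c\approx10^{-5}$. These parameters are not fitted and indicate only a possible scale.

### D. Comparison to the Diffractive Estimate

The estimate of Ref. [11] retains the $q\bar q$ intermediate state, which does not contribute in Section IV.A. The two statements can be reconciled. Equation (13) of that paper is proportional to $\sin\pi\alpha_P$, where $\alpha_P$ is the Pomeron intercept. With their Eq. (15), and with the coupling and gluon density held fixed, it is also proportional to

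$$
\int_0^1d\beta\,\beta^3(1-\beta)(2-3\beta)=0.
$$

Their number thus arises from effects of higher order in $\alpha_s$, while the $q\bar qg$ state is omitted. Equation (21) includes every contribution at the first order where the effect exists. It supports their conclusion that the term scales, contrary to the possibility raised in Ref. [10].

### E. Comparison to Data

The two lowest E143 bins [1] give $x^2(g_2^p-g_2^{WW})=(0.3\pm1.5)\times10^{-3}$ at $x=0.038$ and $(0.8\pm1.4)\times10^{-3}$ at $x=0.060$. Here $g_2^{WW}$ is the Wandzura-Wilczek term, and the errors have been added in quadrature. These values of $x$ are too large for the eikonal limit to be accurate, but they show that $|c|\sim10^{-3}$ is not excluded by that experiment. Such a term would contribute about $0.03$ to the measured part of the BC integral, comparable to its error, and would diverge below the measured region. The agreement found for $x>0.03$ therefore does not establish Eq. (2).

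The other moments reported in Ref. [1] are insensitive to the effect. For a constant $|c|=10^{-3}$, the region $x<0.03$ changes the twist-3 matrix element $d_2$ by about $10^{-4}$.

When $g_1$ is extracted from the longitudinal asymmetry alone, $g_2$ enters at small angles with the coefficient $4M^2x^2y/[(2-y)Q^2]$, where $y$ is the fractional energy loss. The shift in $g_1$ is thus at most $4M^2|c|/Q^2$. Integrated over $x<0.1$ at $Q^2=3$ GeV$^2$, this is again about $10^{-4}$, compared with the systematic error of $9\times10^{-3}$ on the first moment of $g_1^p$. The term cancels in the proton-neutron difference that enters the Bjorken sum rule.

## VI. Conclusion

We have calculated the eikonal part of $g_2$ at the first order in which it appears. It comes entirely from the $q\bar qg$ state of the photon and is given by Eq. (21) for any target. At large $Q^2$ it scales and takes the form of Eq. (22). For a virtual photon target it is nonzero at order $\alpha_s^6$, so the Burkhardt-Cottingham sum rule is not an exact property of QCD. No such term occurs in $A_1$ at the order considered.

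For the nucleon, the calculation reduces the question of a $1/x^2$ term to one spin-dependent Wilson-line correlator, whose size we have not determined. That will require a nonperturbative calculation of $W$ or a measurement of the transverse double-spin asymmetry at much smaller $x$.
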